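\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\lo}{\longrightarrow}

\begin{document}

\title{An arcwise connected homogeneous curve\\ without small simple closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct an arcwise connected homogeneous curve, other than the circle, in which the diameters of simple closed curves are bounded away from zero. This answers a question from W.~Lewis' list of problems in continuum theory. The construction gives continuum many topologically distinct examples.
\bigskip
\\
{\bf Math. Subj. Class.:} 54F15, 54F50, 57M10.
\end{abstract}

\section{Introduction}

By a space we mean a separable metric space, and by a map a continuous map. A continuum is a compact connected space, and a curve is a one-dimensional continuum. A space $X$ is homogeneous if for any $x,y\in X$ some homeomorphism of $X$ takes $x$ to $y$.

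Anderson \cite{a1,a2} proved that there are exactly two locally connected homogeneous curves, the circle and the Menger curve $M$. Further homogeneous curves arise as inverse limits of finite coverings of $M$, see Case \cite{ca} and Rogers \cite{ro}. Answering a question of K.~Kuperberg, Prajs \cite{p1} found a homogeneous curve which is arcwise connected but not locally connected.

Arcwise connected homogeneous continua do share some properties of the locally connected ones. The basic result here is due to Bellamy and Lum \cite{bl}.

\begin{theorem}\label{t1}
Any two distinct points of an arcwise connected homogeneous continuum lie on a simple closed curve.
\end{theorem}

The following question is recorded in Lewis' problem list \cite{le}; see \cite{p2} for a later survey of the subject.

\medskip
{\it Does every non-degenerate arcwise connected homogeneous continuum other than the circle contain simple closed curves of arbitrarily small diameter?}
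\medskip

We show that the answer is negative already for curves.

\begin{theorem}\label{t2}
There is a curve $X$ with a free action of a compact zero-dimensional group, whose orbit space is the Menger curve $M$, such that

{\rm (i)} $X$ is homogeneous and arcwise connected;

{\rm (ii)} the orbit map $p:X\lo M$ sends every simple closed curve in $X$ onto $M$.

\noindent
There are continuum many pairwise non-homeomorphic curves with these properties.
\end{theorem}

Since $p$ is uniformly continuous, (ii) gives a positive lower bound for the diameters of the simple closed curves in $X$. The curve $X$ contains simple triods (see \ref{product}), so it is not a circle. It contains no copy of the Menger curve or of the Sierpi\'nski curve, and by Anderson's theorem it is not locally connected. Each fiber of $p$ is a Cantor set which meets all the simple closed curves of $X$.

The curve $X$ is the fiber product of a family of finite regular coverings of $M$, and the difficulty lies in choosing the family. The family of all such coverings gives a homogeneous curve with no simple closed curves at all, which is not arcwise connected by Theorem \ref{t1}. If only abelian coverings are used, then commutators of small loops lift to loops and produce small simple closed curves. We use a family which realizes any prescribed covering off any prescribed open set. At the same time each member has its whole monodromy group carried by a small set over which the preceding members are trivial. The first property gives (ii) and the second gives arcwise connectedness. Most of the work goes into making the family invariant under a transitive group of homeomorphisms of $M$.

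Apart from standard facts, the proof uses the characterization, approximation and $Z$-set unknotting theorems for the Menger curve \cite{a1,a2,be,mot} and a theorem of Curtis and Fort \cite{cf,ek1}. Arcwise connected limits of coverings appear in \cite{p1} and \cite{chp}, and the insertion of a null sequence of loops into a space-filling path is close to an argument of Eda and Kawamura \cite{ek2}. The idea of obtaining homogeneity from a sequence which solves a countable list of extension problems comes from projective Fra\"\i ss\'e theory \cite{is,ps}.

\section{Preliminaries}

\subsection{General}\label{general}

Fix a metric $d\leq 1$ on $M$, and denote by $d$ also the uniform distance between maps into $M$. A domain is a non-empty connected open set.

The homeomorphisms of $M$ form a separable topological group $H(M)$. For $u\in H(M)$ put $|u|=d(u,{\rm id})$. Then $|u^{-1}|=|u|$ and $|uv|\leq |u|+|v|$. We say that $u$ is supported in $V$ if it is the identity off $V$; in this case $u(V)=V$. The modulus of continuity of $u$ is
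$$\omega_u(a)=\max\{d(u(z),u(z')) : d(z,z')\leq a\}.$$

A closed subset $A$ of a locally connected space will be called a $Z$-set if $V\setminus A$ is a domain for every domain $V$. Such sets are also called non-locally-separating, and in $M$ they are the $Z$-sets in the usual sense. It is enough to check the condition on a base consisting of domains. Closed subsets and finite unions of $Z$-sets are $Z$-sets. A $Z$-embedding is an embedding whose image is a $Z$-set.

We use the following known results.

\medskip
(M1) A locally connected curve is homeomorphic to $M$ if and only if each of its points is a $Z$-set and none of its non-empty open subsets embeds in the plane \cite{a2,mot}.

(M2) Every map from a finite graph, not necessarily connected, to $M$ is a uniform limit of $Z$-embeddings \cite{be}.

(M3) Every homeomorphism between $Z$-sets of $M$ extends to a homeomorphism of $M$ \cite{be,mot}.

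(M4) $M$ is the limit of an inverse sequence of finite connected graphs $\Gamma_n$, and a loop which is not null-homotopic in $M$ is not null-homotopic in some $\Gamma_n$ \cite{cf,ek1}.
\medskip

We also need a version of (M3) with supports. It is derived from (M1) and (M3) in \ref{support}.

\medskip
(M5) Every homeomorphism between $Z$-sets of $M$ lying in a domain $V$ extends to a homeomorphism of $M$ supported in $V$.
\medskip

In particular, the homeomorphisms supported in a domain $V$ act transitively on $V$.

\subsection{Elementary properties of bundles}\label{bundles}

Fix a non-empty set $P$ of primes. By a bundle we mean a principal bundle $\xi:E\lo M$ whose group is finite and has order divisible only by primes from $P$. Thus $\xi$ is a finite covering, and its group acts freely and transitively on each fiber. We write $\cong$ for isomorphism of principal bundles and $f^*\xi$ for the pull-back by a map $f$.

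A bundle is induced by a map of $M$ to a compact polyhedron, and up to homotopy this map factors through one of the graphs $\Gamma_n$. Hence there are only countably many bundles up to isomorphism. Close maps to a compact polyhedron are homotopic. Hence for every bundle $\xi$ there is $\lambda(\xi)>0$ such that
$$f^*\xi\cong g^*\xi \quad\text{for all maps } f,g:Y\lo M \text{ with } d(f,g)<\lambda(\xi).$$
In particular, $\xi$ is trivial over every set of diameter $<\lambda(\xi)$, and $u^*\xi\cong\xi$ for every $u\in H(M)$ with $|u|<\lambda(\xi)$.

For every prime $q$, a non-trivial element of a free group survives in some finite $q$-group. Therefore, by (M4), for every loop $\gamma$ which is not null-homotopic in $M$ there is a bundle in which no lift of $\gamma$ is closed.

We say that $\xi$ is {\it full} over a domain $V$ if $\xi^{-1}(V)$ is connected. Being locally path connected, $\xi^{-1}(V)$ is then path connected. A map $e:\Gamma\lo M$ of a finite connected graph {\it carries} $\xi$ if the total space of $e^*\xi$ is connected. A map which is closer than $\lambda(\xi)$ to a map carrying $\xi$ also carries $\xi$.

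If $e$ carries $\xi$, then $\xi$ is full over every domain $V\supset e(\Gamma)$. Indeed, the fiber over a point of $e(\Gamma)$ lies in one component of $\xi^{-1}(V)$, and by path lifting every component meets this fiber.

Conversely, if $\xi$ is full over $V$ and $x\in M$, then some map into $V\setminus\{x\}$ carries $\xi$. Indeed, the finite set $\xi^{-1}(x)$ is a $Z$-set in $E$, so $\xi^{-1}(V\setminus\{x\})$ is path connected. In this set join one point of a fiber to each point of the same fiber. The projections of these paths form the required map of a bouquet of circles.

\subsection{Separating domains}\label{separate}

Let bundles $\xi_1,\dots,\xi_n$ be full over domains $V_1,\dots,V_n$ respectively, and let $x\in M$. We claim that there are domains $U_i\subset V_i$ such that $\xi_i$ is full over $U_i$, and the closures of the $U_i$ are pairwise disjoint and miss $x$.

By \ref{bundles}, each $\xi_i$ is carried by a map into $V_i\setminus\{x\}$. Apply (M2) to the disjoint union of these maps. We obtain maps into the same sets which still carry the bundles and have pairwise disjoint images. Take for $U_i$ small connected open neighborhoods of the images.

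\subsection{Squeezing a domain}\label{squeeze}

Let $\xi$ be full over a domain $V$ and let $\epsilon>0$. We claim that there are a domain $W\subset V$ with $\diam W<\epsilon$ and a homeomorphism $u$ supported in $V$ such that $\xi$ is full over $u(W)$.

Take any domain $W\subset V$ of diameter $<\epsilon$. By \ref{bundles} and (M2), $\xi$ is carried by a $Z$-embedding $e:\Gamma\lo V$. Approximating a constant map, we also get a $Z$-embedding $e':\Gamma\lo W$. By (M5) there is $u$ supported in $V$ with $ue'=e$. The domain $u(W)$ contains $e(\Gamma)$, so $\xi$ is full over it.

\subsection{Making a bundle full over a small domain}\label{fill}

Let $\eta$ be a bundle with group $G$ and let $W$ be a domain with $\diam W<\lambda(\eta)$. We construct a bundle $\xi$ with group $G$ which is full over $W$ and isomorphic to $\eta$ over $M\setminus W$.

By (M2), $W$ contains a bouquet $R$ of $|G|$ circles. Let $\zeta$ be a principal $G$-bundle over $R$ with connected total space. Take an open set $W'\supset R$ whose closure $F$ lies in $W$. A connected graph is an absolute extensor for one-dimensional spaces. Hence there is a map $\psi:M\lo R$ which is the identity on $R$ and is constant on $M\setminus W'$. The bundle $\psi^*\zeta$ is full over $W$, because the inclusion of $R$ carries it. Both $\psi^*\zeta$ and $\eta$ are trivial over $W\setminus F$. Using trivializations over this set, glue the restriction of $\psi^*\zeta$ to $W$ and the restriction of $\eta$ to $M\setminus F$. The result is $\xi$.

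\subsection{The fiber product of a sequence of bundles}\label{product}

Let $\xi_k:E_k\lo M$, $k\in\N=\{1,2,\dots\}$, be bundles with groups $G_k$. Their fiber product is the compact space
$$X=\Big\{(e_k)\in\prod_k E_k : \xi_1(e_1)=\xi_2(e_2)=\cdots\Big\},$$
with the projection $p:X\lo M$ given by $p((e_k))=\xi_1(e_1)$. The compact zero-dimensional group $\prod_k G_k$ acts freely on $X$, and its orbits are the fibers of $p$. As the fibers are zero-dimensional, Hurewicz's theorem gives $\dim X\leq 1$.

Paths and homotopies in $M$ lift to $X$ one coordinate at a time. In the same way a simple triod in $M$ lifts to a simple triod in $X$. In particular $\dim X=1$.

\subsection{Joining points of the fiber product}\label{join}

Keep the notation of \ref{product} and assume the following.

\medskip
(A) There are domains $W_k$ with $\diam W_k\to 0$ such that $\xi_k$ is full over $W_k$, and $\xi_j$ is trivial over $W_k$ whenever $j<k$.
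\medskip

We show that $X$ is path connected, and hence arcwise connected.

Let $e=(e_k)$ and $e'=(e'_k)$ be points of $X$. Take a path $\alpha$ from $p(e)$ to $p(e')$ whose image is all of $M$, and pairwise distinct numbers $a_k\in(0,1)$ with $\alpha(a_k)\in W_k$. Precompose $\alpha$ with a non-decreasing map of $[0,1]$ onto itself for which the preimage of each $a_k$ is a non-degenerate interval $I_k$. We get a path $\gamma_0$ which is constant on each of the disjoint intervals $I_k$, with value in $W_k$.

We define $\gamma_k$ by changing $\gamma_{k-1}$ on $I_k$. Lift to $E_k$ the part of $\gamma_{k-1}$ preceding $I_k$ so that it starts at $e_k$, and the part following $I_k$ so that it ends at $e'_k$. The end of the first lift and the beginning of the second lie over the same point of $W_k$. Join them by a path in $\xi_k^{-1}(W_k)$, and let $\gamma_k|I_k$ be the projection of this path. Then $\gamma_k$ lifts to a path in $E_k$ from $e_k$ to $e'_k$.

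The intervals $I_k$ are disjoint and $\diam W_k\to0$, so the paths $\gamma_k$ converge uniformly to a path $\gamma$. Fix $k$, and for $l\geq k$ let $\tilde\gamma_l$ be the lift of $\gamma_l$ to $E_k$ starting at $e_k$. For $l>k$ the bundle $\xi_k$ is trivial over $W_l$. Hence $\tilde\gamma_l$ differs from $\tilde\gamma_{l-1}$ only on $I_l$, where both stay in one component of $\xi_k^{-1}(W_l)$. The diameters of such components tend to $0$ as $l\to\infty$. Therefore the paths $\tilde\gamma_l$ converge uniformly to a lift of $\gamma$ from $e_k$ to $e'_k$. These lifts, taken for all $k$, form a path in $X$ from $e$ to $e'$.

\section{Proof of Theorem \ref{t2}}

We obtain the theorem from the following statement about bundles.

\begin{proposition}\label{p1}
There is a sequence of bundles $\xi_1,\xi_2,\dots$ which satisfies condition {\rm (A)} of \ref{join} and the following two conditions.

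{\rm (B)} For every bundle $\eta$ and every non-empty open set $B\subset M$ there is $k$ such that $\xi_k\cong\eta$ over $M\setminus B$.

{\rm (C)} For all $x,y\in M$ there are $f\in H(M)$ and a bijection $\sigma:\N\lo\N$ such that $f(x)=y$ and $f^*\xi_{\sigma(i)}\cong\xi_i$ for every $i$.
\end{proposition}

\noindent
{\bf Proof of Theorem \ref{t2}.} Let $X$ be the fiber product of the bundles of Proposition \ref{p1}. By \ref{product} and \ref{join}, $X$ is an arcwise connected curve with a free action of $\prod_kG_k$ and orbit map $p:X\lo M$.

Let $e,e'\in X$, and take $f$ and $\sigma$ from (C) for $x=p(e)$ and $y=p(e')$. There are homeomorphisms $E_i\lo E_{\sigma(i)}$ covering $f$. Since $\sigma$ is a bijection, together they define a homeomorphism of $X$ covering $f$. It takes $e$ into the fiber of $e'$, and an element of $\prod_kG_k$ then moves the image to $e'$. Thus $X$ is homogeneous.

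Let $c:S^1\lo X$ be an embedding and put $\gamma=pc$. Since $\dim X=1$, the circle $c(S^1)$ is a retract of $X$, so $c$ is not null-homotopic. A null-homotopy of $\gamma$ would lift to a null-homotopy of $c$, so $\gamma$ is not null-homotopic either. By \ref{bundles} there is a bundle $\eta$ in which no lift of $\gamma$ is closed. Suppose that $\gamma(S^1)\neq M$. By (B) some $\xi_k$ is isomorphic to $\eta$ over $\gamma(S^1)$. But the $k$-th coordinate of $c$ is a closed lift of $\gamma$ to $E_k$. This contradiction proves (ii).

In \ref{distinguish} we show that the set of primes $P$ is determined by the topology of $X$. This gives the last assertion of the theorem.
\hfill $\Box$

\bigskip
\noindent
{\bf Proof of Proposition \ref{p1}.} We first build the sequence and check (A) and (B). Condition (C) is then obtained by a back-and-forth argument.

\bigskip
\noindent
{\bf Constructing the sequence.} Fix a countable base $\mathcal B$ of $M$ consisting of domains, a countable dense set $\mathcal D\subset H(M)$, and one bundle in each isomorphism class. Consider tasks of two kinds.

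A task of the first kind is a pair $(\eta,B)$, where $\eta$ is one of the chosen bundles and $B\in\mathcal B$.

A task of the second kind is a tuple $(\varphi,s,r,J,B,B')$, where $\varphi\in\mathcal D$, $0\leq s<r$ are integers, $J\subset\N$ is finite and $B,B'\in\mathcal B$.

Arrange the tasks in a sequence $T_0,T_1,\dots$ in which each of them occurs infinitely often. We will define integers $0=t_0\leq t_1\leq\cdots$, numbers $2=\delta_0>\delta_1>\cdots>0$ and pairs $(\xi_k,W_k)$, each consisting of a bundle and a domain, so that

\medskip
(1) $\xi_k$ is full over $W_k$, and $\xi_j$ is trivial over $W_k$ for $j<k$;

(2) $\diam W_k<\delta_n$ for $k>t_n$;

(3) $\delta_n\leq 2^{1-n}$, and $\delta_n\leq\lambda(\xi_k)$ for $k\leq t_n$.
\medskip

Suppose that $t_m$ and $\delta_m$ are defined for $m\leq n$, and the pairs are defined for $k\leq t_n$. We treat the task $T_n$ by appending finitely many pairs.

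Let $T_n=(\eta,B)$. Choose a domain $W\subset B$ of diameter less than both $\delta_n$ and $\lambda(\eta)$. Append the pair $(\xi,W)$, where $\xi$ is the bundle given by \ref{fill}.

Let $T_n=(\varphi,s,r,J,B,B')$. We call $T_n$ solvable if $r\leq n$, $J\subset\{1,\dots,t_r\}$ and there is $u\in H(M)$ such that, with $g=\varphi u$,

\medskip
(a) $|u|<\delta_s$ and $g(B)\subset B'$;

(b) for each $j\in J$, the bundle $\xi_j$ is full over a domain $W'_j\subset W_j$ with $\diam g^{-1}(W'_j)<\delta_n$;

(c) for each $i$ with $t_s<i\leq t_n$, the bundle $\xi_i$ is full over a domain $W''_i\subset W_i$ with $\diam g(W''_i)<\delta_r/2$.
\medskip

\noindent
If $T_n$ is not solvable, append nothing. If it is solvable, fix such $u$ and such domains, and append the pairs
$$(g^*\xi_j,\ g^{-1}(W'_j)),\qquad j\in J,$$
in increasing order of $j$.

In all cases let $t_{n+1}$ be the number of pairs now defined, and choose $\delta_{n+1}<\delta_n$ satisfying (3). If $T_n$ was a solvable task of the second kind, we also require that

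\medskip
(d) $\omega_g(\delta_{n+1})<\delta_r/2$.
\medskip

The new domains have diameter $<\delta_n$. So (2) is preserved, and by (3) the bundles $\xi_1,\dots,\xi_{t_n}$ are trivial over the new domains. Each new bundle is full over its own domain. Finally, let $j<j'$ belong to $J$. Then $\xi_j$ is trivial over $W_{j'}\supset W'_{j'}$, and so $g^*\xi_j$ is trivial over $g^{-1}(W'_{j'})$. Thus (1) is preserved as well.

Every task of the first kind appends a pair, so $t_n\to\infty$. Conditions (1)--(3) give (A), and the tasks of the first kind give (B).

\bigskip
\noindent
{\bf Reversing an adapted homeomorphism.} Let $s\geq0$ and let $\sigma:\{1,\dots,t_s\}\lo\N$ be an injection. We say that $h\in H(M)$ is {\it $s$-adapted by $\sigma$} if

\medskip
$\bullet$ $h^*\xi_{\sigma(i)}\cong\xi_i$ for $i\leq t_s$;

$\bullet$ for every $j$ outside the image of $\sigma$, the bundle $\xi_j$ is full over a domain $V_j\subset W_j$ with $\diam h^{-1}(V_j)<\delta_s$.
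\medskip

Every homeomorphism is $0$-adapted by the empty injection. For fixed $s$ and $\sigma$ the adapted homeomorphisms form an open subset of $H(M)$. Indeed, the first condition is open by \ref{bundles}. As for the second, $\diam V_j\to0$ implies $\sup_j\diam h^{-1}(V_j)<\delta_s$, so the same domains serve for all homeomorphisms near $h$.

We prove the following assertion.

\medskip
$(*)$ {\it Let $h$ be $s$-adapted by $\sigma$ and let $h(x)=y$. Let $r>s$ be such that the image of $\sigma$ lies in $\{1,\dots,t_r\}$. Then there are $u,v\in H(M)$ with $|u|<\delta_s$ and $|v|<\delta_r$ such that $h'=(vhu)^{-1}$ takes $y$ to $x$ and is $r$-adapted by an injection $\tau$ with $\tau\sigma={\rm id}$.}
\medskip

We begin by choosing a task. Let $J$ be the complement of the image of $\sigma$ in $\{1,\dots,t_r\}$. Take $B'\in\mathcal B$ with $y\in B'$ and $\diam B'<\delta_r/4$. Take $\varphi\in\mathcal D$ so close to $h$ that $\varphi$ is $s$-adapted by $\sigma$, $\varphi(x)\in B'$ and $|\varphi h^{-1}|<\delta_r/4$. Let $V_j$ be the domains which show that $\varphi$ is adapted. Choose $\beta>0$ such that $\varphi$ maps the open $2\beta$-ball about $x$ into $B'$, and choose $m\geq r$ with $\delta_m<\beta$.

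By \ref{separate} there are domains
$$U'_j\subset\varphi^{-1}(V_j)\quad (j\in J),\qquad U''_i\subset W_i\quad (t_s<i\leq t_m)$$
whose closures miss $x$, such that $\varphi^*\xi_j$ is full over $U'_j$ and $\xi_i$ is full over $U''_i$. Take $B\in\mathcal B$ which contains $x$, lies in the open $\beta$-ball about $x$, and misses all these domains. Now fix $n\geq m$ with $T_n=(\varphi,s,r,J,B,B')$.

Let us check that $T_n$ is solvable. Put $U''_i=W_i$ for $t_m<i\leq t_n$. Using \ref{separate} again, shrink the domains $U'_j$ $(j\in J)$ and $U''_i$ $(t_s<i\leq t_n)$ so that they become pairwise disjoint and the corresponding bundles remain full over them. All these domains have diameter $<\delta_s$. Those which meet $B$ are among the $U''_i$ with $i>t_m$, and so have diameter $<\beta$. Hence (a) holds for every $u$ which is a composition of homeomorphisms supported in these domains. We define $u$ on each domain separately.

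For $j\in J$ apply \ref{squeeze} to $\varphi^*\xi_j$ and $U'_j$. We get a domain $W\subset U'_j$ with $\diam W<\delta_n$ and a homeomorphism $u'_j$ supported in $U'_j$ such that $\varphi^*\xi_j$ is full over $u'_j(W)$. Let $u=u'_j$ on $U'_j$. Then $W'_j=\varphi u(W)$ lies in $V_j\subset W_j$ and satisfies (b).

For $t_s<i\leq t_n$ apply \ref{squeeze} to $\xi_i$ and $U''_i$. We get a domain $W\subset U''_i$ so small that $\diam\varphi(W)<\delta_r/2$, and a homeomorphism $u''_i$ supported in $U''_i$ such that $\xi_i$ is full over $W''_i=u''_i(W)$. Let $u=(u''_i)^{-1}$ on $U''_i$. Then $\varphi u(W''_i)=\varphi(W)$, so (c) holds.

Thus $T_n$ is solvable. From now on $u$, $g=\varphi u$ and $W''_i$ refer to the solution which was fixed in the construction of the sequence. Define $\tau:\{1,\dots,t_r\}\lo\N$ as follows. Put $\tau(\sigma(i))=i$ for $i\leq t_s$, and for $j\in J$ let $\tau(j)$ be the index which $g^*\xi_j$ received when it was appended. Then $\tau$ is injective, and
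$$g^*\xi_j\cong\xi_{\tau(j)}\quad\text{for all } j\leq t_r.$$
For $j\in J$ this holds by definition. For $j=\sigma(i)$ we have $g^*\xi_j\cong u^*\xi_i\cong\xi_i$, because $|u|<\delta_s\leq\lambda(\xi_i)$.

An index $i$ outside the image of $\tau$ satisfies $t_s<i\leq t_n$ or $i>t_{n+1}$. In the second case put $W''_i=W_i$. By (c), (d) and (2), in both cases $\xi_i$ is full over $W''_i\subset W_i$ and $\diam g(W''_i)<\delta_r/2$.

By (a), both $g(x)$ and $y$ lie in $B'$. Take $w$ supported in $B'$ with $wg(x)=y$. Then $|w|<\delta_r/4$. Put $v=w\varphi h^{-1}$, so that $|v|<\delta_r$ and $vhu=wg$. By (3), $w^*\xi_j\cong\xi_j$ for $j\leq t_r$, and therefore $(wg)^*\xi_j\cong\xi_{\tau(j)}$. Also $\diam wg(W''_i)<\delta_r$ for every $i$ outside the image of $\tau$. So $h'=(wg)^{-1}$ is $r$-adapted by $\tau$, and $h'(y)=x$. This proves $(*)$.

\bigskip
\noindent
{\bf Passing to the limit.} Let $x,y\in M$. Start with $s_0=0$, the empty injection $\sigma_0$ and any $h_0\in H(M)$ with $h_0(x)=y$. Apply $(*)$ repeatedly. We get integers $s_0<s_1<\cdots$ and homeomorphisms
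$$h_{k+1}=(v_kh_ku_k)^{-1}$$
such that $h_k$ is $s_k$-adapted by an injection $\sigma_k$, $\sigma_{k+1}\sigma_k={\rm id}$, and $h_k(x)=y$ for even $k$. Writing $\epsilon_k=\delta_{s_k}\leq2^{1-k}$, we have $|u_k|<\epsilon_k$ and $|v_k|<\epsilon_{k+1}$. The number $s_{k+1}$ is chosen after $h_k$ and may be as large as we please. So we can also arrange that
$$\omega_{h_k^{-1}}(4\epsilon_{k+1})\leq2^{-k}.$$

For $k\geq1$ we have $h_k=u_{k-1}^{-1}h_{k-1}^{-1}v_{k-1}^{-1}$, and hence
$$\omega_{h_k}(2\epsilon_k)\leq\omega_{h_{k-1}^{-1}}(4\epsilon_k)+2\epsilon_{k-1}\leq10\cdot2^{-k}.$$
Since $h_{k+1}^{-1}=v_kh_ku_k$ and $h_{k+2}=(u_{k+1}^{-1}v_k)\,h_k\,(u_kv_{k+1}^{-1})$, it follows that
$$d(h_{k+1}^{-1},h_k)\leq11\cdot2^{-k},\qquad d(h_{k+2},h_k)\leq12\cdot2^{-k}.$$
By the second inequality, $h_{2k}$ and $h_{2k+1}$ converge uniformly to maps $f$ and $f'$ respectively. By the first, $h_{2k}^{-1}$ converges uniformly to $f'$. Thus $f$ is a homeomorphism with inverse $f'$, and $f(x)=y$.

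The relations $\sigma_{k+1}\sigma_k={\rm id}$ show that $\sigma_{k+2}$ extends $\sigma_k$. They also show that the union $\sigma$ of the injections $\sigma_{2k}$ and the union of the injections $\sigma_{2k+1}$ are mutually inverse bijections of $\N$. Fix $i$. For large $k$ we have $h_{2k}^*\xi_{\sigma(i)}\cong\xi_i$ and $d(h_{2k},f)<\lambda(\xi_{\sigma(i)})$. Hence $f^*\xi_{\sigma(i)}\cong\xi_i$, and (C) is proved.
\hfill $\Box$

\section{Appendix}

\subsection{Unknotting inside a domain}\label{support}

We prove (M5). Let $A_0$ and $A_1$ be $Z$-sets of $M$ lying in a domain $V$, and let $a:A_0\lo A_1$ be a homeomorphism. Take a continuum $C\subset V$ containing $A_0\cup A_1$. Since $\dim M=1$, the set $C$ has an open neighborhood whose closure lies in $V$ and whose boundary has dimension $\leq0$. Let $U$ be the component of this neighborhood containing $C$. Then $U$ is a domain and $\dim\partial U\leq0$.

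Let $\widehat U=U\cup L$ be the Freudenthal compactification of $U$ by its space of ends $L$ \cite{fr}. It is a locally connected continuum, $L$ is compact with $\dim L\leq0$, and each end has arbitrarily small open neighborhoods whose intersections with $U$ are connected. Thus $L$ is a $Z$-set in $\widehat U$, and so are all the points of $\widehat U$ and the sets $L\cup A_0$ and $L\cup A_1$. By the countable sum theorem $\dim\widehat U=1$. Since $U$ is dense in $\widehat U$, no non-empty open subset of $\widehat U$ is planar. By (M1), $\widehat U$ is a Menger curve. By (M3), it has a homeomorphism $\hat u$ which extends $a$ and fixes $L$ pointwise.

Define $u:M\lo M$ to be $\hat u$ on $U$ and the identity elsewhere. This is a bijection. Since $\dim\partial U\leq0$, the inclusion of $U$ extends to a map $\pi:\widehat U\lo M$ with $\pi(L)\subset\partial U$. Let points $z_n\in U$ converge to $z\in\partial U$. Every accumulation point of $(z_n)$ in $\widehat U$ is an end which $\pi$ sends to $z$. As $\hat u$ fixes the ends, $u(z_n)=\pi\hat u(z_n)$ converges to $z$. Hence $u$ is continuous, and it is the required homeomorphism.

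\subsection{Distinguishing the curves}\label{distinguish}

Let $X$ be the fiber product of the bundles of Proposition \ref{p1}. We show that a prime $q$ belongs to $P$ if and only if $H^1(K;\Z_q)=0$ for all sufficiently small subcontinua $K$ of $X$. Here $\Z_q=\Z/q\Z$, and $H^1(K;\Z_q)$ is the \v Cech cohomology group, which classifies the principal $\Z_q$-bundles over $K$.

Let $X_n$ be the fiber product of $\xi_1,\dots,\xi_n$. Then $X$ is the inverse limit of the $X_n$. Each $X_n$ is an image of $X$, so it is a connected regular covering of $M$ with group $G_1\times\dots\times G_n$.

Assume that $q\notin P$. By (M2), $M$ contains arbitrarily small simple closed curves $S$. Let $K$ be a component of $p^{-1}(S)$. It is an inverse limit of circles under coverings of degrees prime to $q$, so $H^1(K;\Z_q)\neq0$. For each fixed $k$, the diameter of the projection of $K$ to $E_k$ tends to $0$ with $\diam S$. Therefore $K$ can be taken arbitrarily small.

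Assume that $q\in P$. Let $K$ be a subcontinuum with $p(K)\neq M$; this holds for all sufficiently small $K$. Take $a\in H^1(K;\Z_q)$. Since $\dim X=1$, the class $a$ extends over $X$. By continuity of \v Cech cohomology it is induced from a principal $\Z_q$-bundle $Y\lo X_n$ for some $n$. If this bundle is trivial then $a=0$, so we may assume that $Y$ is connected.

Let $\eta:Y'\lo M$ be the smallest regular covering which factors through $Y\lo M$. Its group is the monodromy group of $Y\lo M$, which is a subgroup of the wreath product of $\Z_q$ by $G_1\times\dots\times G_n$. So $\eta$ is a bundle in the sense of \ref{bundles}. By (B), $\eta\cong\xi_k$ over $p(K)$ for some $k$, and the $k$-th coordinate gives a map $\psi:K\lo Y'$ with $\eta\psi=p|K$. After composing $\psi$ with a deck transformation of $\eta$, we may assume that the map $K\lo Y'\lo Y\lo X_n$ agrees at one point with the projection of $K$ to $X_n$. Both maps lift $p|K$ and $K$ is connected, so they coincide. Thus the projection of $K$ to $X_n$ lifts to $Y$, and $a=0$.

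\end{document}
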